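# Higgs categories of marked surfaces as topological Fukaya categories: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Christ's theorem that three categories attached to a marked surface and a Dynkin quiver are equivalent: the Higgs category, the cosingularity category, and the topological Fukaya category with values in the 1-cluster category. The main step is a general criterion, proved by Serre duality, under which a Higgs category consists of the connective perfect modules of depth at least two. The argument is uniform in the Dynkin type. It also reproves the theorem of Keller–Liu for the triangle.

## 1 Introduction

The cluster algebras of higher Teichmüller theory are built by gluing one seed for each triangle of a triangulated surface. For a Dynkin quiver $I$, Keller–Liu [KL25] attach a relative 3-Calabi–Yau dg category $\mathscr G_\Delta$ to the triangle. Christ [Chr25a] glues copies of it along the dual graph $\mathbf G$ of a triangulation and obtains a dg category $\mathscr G_{\mathbf G}$. Its Higgs category, in the sense of Wu [Wu23], is the candidate additive categorification of the cluster algebra.

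Let $\Pi$ be the 2-Calabi–Yau completion of $I$ over an arbitrary field $k$, and let $\mathcal C_I=\mathcal D^{\mathrm{perf}}(\Pi)/\mathcal D^{\mathrm{fin}}(\Pi)$ be the 1-cluster category. We reprove the main result of [Chr25a].

**Theorem 1.1** (Proposition 4.9, Theorem 5.2, Corollary 6.3). *Let $\mathbf S$ be a marked surface with non-empty boundary and without punctures, and let $\mathbf G$ be dual to an ideal triangulation. Then $\mathscr G_{\mathbf G}$ is relative 3-Calabi–Yau, and the following stable $\infty$-categories are equivalent:*

1. *the Higgs category $\mathcal H_{\mathscr G_{\mathbf G}}$;*
2. *the cosingularity category $\operatorname{CoSing}(\mathscr G_{\mathbf G})=\mathcal D^{\mathrm{perf}}(\mathscr G_{\mathbf G})/\mathcal D^{\mathrm{fin}}(\mathscr G_{\mathbf G})$;*
3. *the topological Fukaya category $\operatorname{Fuk}(\mathbf S,\mathcal C_I)$.*

*The exact sequences of the Higgs category correspond to the fiber sequences that split on the boundary. For this exact structure, the image of $\mathscr G_{\mathbf G}$ is cluster tilting.*

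We also recover the independence of $\mathcal D^{\mathrm{perf}}(\mathscr G_{\mathbf G})$ from the triangulation (Corollary 6.4).

### 1.1 Earlier work

The case $I=A_1$ is due to Christ [Chr22]. Keller–Liu prove the equivalence of (1) and (2) for the triangle by means of Gorenstein projective dg modules. The proof in [Chr25a] starts from their theorem and adds three ingredients:

- the sphericalness of the boundary functor, obtained from categorical compactifications;
- a type-by-type identification of the suspension of $\mathcal C_I$ with an explicit involution $\sigma$ of $\Pi$;
- the gluing theorem for cluster tilting subcategories of [Chr25b].

### 1.2 The argument

**Depth.** Under a mild hypothesis, a cosingularity category is equivalent to the category of connective perfect modules of depth at least 2. This is a variant of the fundamental domains of Amiot [Ami09] and Iyama–Yang [IY20]. Our main observation is that Calabi–Yau duality identifies these modules with Wu's relative fundamental domain, under three simple conditions on the boundary functor (Theorem 6.2). This replaces the theorem of Keller–Liu, the sphericalness and the gluing of cluster tilting subcategories.

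**Weights.** The desuspension of $\mathcal C_I$ comes from the bimodule $\tau_{\ge0}(\Pi[-1])$. The weight grading of $\Pi$ determines this bimodule up to scalars, and the relative Calabi–Yau class of the triangle determines the scalars. This replaces the type-by-type analysis.

From [Chr25a] and [KL25] we take only definitions and conventions. Besides Auslander–Reiten theory for Dynkin quivers, we use general facts on smooth dg categories and on completing and gluing Calabi–Yau structures. These are stated where they are needed.

Section 2 treats depth and Section 3 the involution. Section 4 computes the boundary functors, first for the triangle and then for a surface. The two equivalences are proved in Sections 5 and 6.

## 2 Homological preliminaries

Gradings are homological, modules are right modules, tensor products are derived, and $(-)^*$ is the $k$-dual. We write $\operatorname{Mor}$ for morphism complexes and $\operatorname{Add}$ for the closure under finite sums and summands. Bimodules are identified with $k$-linear colimit preserving functors between derived $\infty$-categories. A module is *finite* if each of its values has finite dimensional total homology.

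### 2.1 Smooth connective dg categories

**Definition 2.1.** A dg category $A$ is *admissible* if it is smooth and connective, $H_0A$ has finite dimensional morphism spaces, and $\operatorname{Add}(A)\subset\mathcal D(A)$ has an additive generator. We then treat $A$ as a dg algebra. We write $\operatorname{mod}A$ for the category of finite modules concentrated in degree $0$.

Let $A$ be admissible. Finite modules are perfect, and the homology modules of a perfect module lie in $\operatorname{mod}A$ [KY16, Prop. 2.5]. So if $X$ is perfect, then $\tau_{\le n}X$ is finite and $\tau_{\ge n}X$ is perfect.

**Lemma 2.2.** *Let $X$ be perfect. If $\operatorname{Ext}^{>n}(X,-)$ vanishes on $A$, or on $\operatorname{mod}A$, then it vanishes on all connective perfect modules. We then write $\operatorname{pd}X\le n$.*

*If $X$ is also connective, then $\operatorname{pd}X\le0$ if and only if $X\in\operatorname{Add}(A)$, and $\operatorname{pd}X\le1$ if and only if $X$ is the cofiber of a morphism in $\operatorname{Add}(A)$.*

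*Proof.* There is an $m$ such that $\operatorname{Ext}^{>m}(X,-)$ vanishes on all connective modules. The claim for $\operatorname{mod}A$ thus follows from the Postnikov tower.

Every connective perfect $Y$ lies in a fiber sequence $Y'\to P\to Y$ with $P\in\operatorname{Add}(A)$ and $Y'$ connective perfect. If $\operatorname{Ext}^{>n}(X,A)=0$, then $\operatorname{Ext}^i(X,Y)$ embeds into $\operatorname{Ext}^{i+1}(X,Y')$ for $i>n$. Iterating shows that it vanishes.

Finally take $Y=X$. The sequence splits if $\operatorname{pd}X\le0$, and $\operatorname{pd}Y'\le0$ if $\operatorname{pd}X\le1$. The converses are clear. ∎

### 2.2 Depth and the cosingularity category

**Definition 2.3.** A module $X$ has *depth $\ge d$* if $\operatorname{Ext}^i(M,X)=0$ for all $i<d$ and all $M\in\operatorname{mod}A$. Let $\mathcal Z(A)\subset\mathcal D^{\mathrm{perf}}(A)$ be the full subcategory of connective modules of depth $\ge2$.

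If $X$ is perfect of depth $\ge2$, then $\tau_{\ge0}X\in\mathcal Z(A)$. Indeed, the fiber of $\tau_{\ge0}X\to X$ lies in degrees $\le-2$.

The next lemma is in the spirit of [IY20, Thm. 1.1].

**Lemma 2.4.**

1. *Let $\mathcal N\subset\mathcal D^{\mathrm{fin}}(A)$ be a thick subcategory closed under truncations. Then the functor of $\infty$-categories $\mathcal Z(A)\to\mathcal D^{\mathrm{perf}}(A)/\mathcal N$ is fully faithful.*
2. *If each perfect module has depth $\ge d$ for some $d\in\mathbb Z$, then $\mathcal Z(A)\to\operatorname{CoSing}(A)$ is an equivalence.*

*Proof.* (1) Let $X$ be connective and let $Y$ have depth $\ge2$. Morphisms from $X$ to $Y$ in the quotient are given by $\operatorname{colim}\operatorname{Hom}(X',Y)$, taken over the fiber sequences $X'\to X\to N$ with $N\in\mathcal N$. The map $X\to N$ factors through $\tau_{\ge0}N$, so the sequences with connective $N$ are cofinal. For these, $\operatorname{Hom}(N,Y)=0=\operatorname{Hom}(N[-1],Y)$, and hence $\operatorname{Hom}(X,Y)\cong\operatorname{Hom}(X',Y)$. Applying this to all $X[i]$ with $i\ge0$ proves (1).

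(2) Let $X$ be perfect of depth $\ge d$. The functor $\operatorname{Ext}^d(-,X)$ on $\operatorname{mod}A$ is left exact with finite dimensional values. It is therefore represented by some $M\in\operatorname{mod}A$, with a universal class $u\colon M[-d]\to X$.

For $N\in\operatorname{mod}A$, the map $u_*\colon\operatorname{Ext}^1(N,M)\to\operatorname{Ext}^{d+1}(N,X)$ is injective. Indeed, if it kills an extension $M\to E\to N$, then $u$ extends to $E[-d]$, and universality gives a retraction $E\to M$. By the long exact sequence, $\operatorname{cof}(u)$ has depth $\ge d+1$.

This cofiber is equivalent to $X$ in $\operatorname{CoSing}(A)$. Repeat until the depth is $\ge2$, and then apply $\tau_{\ge0}$. ∎

### 2.3 Relative Calabi–Yau structures

Let $f\colon B\to A$ be a dg functor between smooth dg categories, with induction functor $F$ and restriction functor $R$. A left 3-Calabi–Yau structure on $f$ is a non-degenerate class in the relative negative cyclic homology $\operatorname{HN}_3(A,B)$ [BD19]. We include the condition that its boundary $\eta\in\operatorname{HN}_2(B)$ is a left 2-Calabi–Yau structure. Writing $(-)^!$ for the inverse dualizing bimodule, we then have
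$$f_*\eta=0,\qquad B^![2]\simeq B,\qquad A^![3]\simeq\Theta:=\operatorname{cof}(FR\to\operatorname{id}).$$

For smooth $A$, finite $M$ and arbitrary $X$, one has $\operatorname{Hom}(M,X)^*\cong\operatorname{Hom}(X\otimes_AA^!,M)$ [Kel08, Lem. 4.1]. For finite $M$ and $N$ this gives
$$\operatorname{Ext}^i_A(M,X)^*\cong\operatorname{Ext}_A^{3-i}(\Theta X,M),\tag{2.1}$$
$$\operatorname{Ext}^i_B(N,Y)^*\cong\operatorname{Ext}_B^{2-i}(Y,N).\tag{2.2}$$

These structures glue [BD19, Thm. 6.2]. Suppose that $B_1\amalg B_2\to A$ and $B_2\to A'$ are left 3-Calabi–Yau with opposite boundary classes on $B_2$. Then the homotopy pushout $A\amalg_{B_2}A'$ is smooth, and the functor from $B_1$ to it is left 3-Calabi–Yau.

## 3 The suspension of the Dynkin 1-cluster category

Let $\theta=(kI)^![1]$ be the derived inverse Auslander–Reiten translation. The 2-Calabi–Yau completion $\Pi$ is the tensor algebra of $\theta$ over $kI$ [Kel11]. It is admissible.

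It has a model which is freely generated over $L=k^{I_0}$ by the arrows $a$ of $I$ and their reverses $a^\dagger$ in degree $0$, and by loops $l_i$ in degree $1$. The differential is $dl_i=\sum_ae_i[a,a^\dagger]e_i$. We give $a$ and $a^\dagger$ *weight* 1, and $l_i$ weight 2.

Let $V$ be the span of these generators. The Hochschild homology of $\Pi$ is computed by the cone of $V\otimes_{L^e}\Pi\to L\otimes_{L^e}\Pi$. In weight 2, this cone vanishes in degrees above 2, and its degree 2 part has the basis $l_i\otimes1$. The canonical Calabi–Yau structure $\eta\in\operatorname{HN}_2(\Pi)$ has Hochschild class $\pm\sum_il_i\otimes1$.

Let $\nu$ be the Nakayama permutation of the vertices. It is the non-trivial diagram involution in types $A_n$ ($n\ge2$), $D_{2n+1}$ and $E_6$, and the identity otherwise. The $\tau^{-1}$-orbit of the projective $kI$-module $P_i$ ends with the injective module at $\nu(i)$ [Gab80, §6.5].

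**Definition 3.1** ([Chr25a, §3]). The dg involution $\sigma$ of $\Pi$ is given by $\sigma(e_i)=e_{\nu(i)}$, $\sigma(l_i)=-l_{\nu(i)}$ and the following rule. For an arrow $a\colon i\to j$, let $b$ be the arrow of $I$ joining $\nu(i)$ and $\nu(j)$. Then $\sigma$ maps $(a,a^\dagger)$ to $(b,-b^\dagger)$ if $b$ starts at $\nu(i)$, and to $(b^\dagger,b)$ otherwise.

We also write $\sigma$ for the induced functor. On $H_0\Pi$ it is the Nakayama automorphism of [BBK02], though we will not use this.

Following [KL25], consider the bimodule $\Omega=(\tau_{\ge1}\Pi)[-1]$. The cofiber of $\Omega[1]\to\Pi$ is finite, so $\Omega$ preserves perfect and finite modules and induces $[-1]$ on $\mathcal C_I$.

**Proposition 3.2.** *If $\Omega_*\eta=-\eta$, then $\Omega\simeq\sigma$.*

The hypothesis will be verified in Corollary 4.5.

*Proof.* **Step 1: the right module.** Over $kI$ we have $e_i\Pi\simeq\bigoplus_{n\ge0}\theta^nP_i$. There is an $m$ such that $\theta^nP_i$ lies in degree $0$ for $n<m$ and $\theta^mP_i\simeq P_{\nu(i)}[1]$. Hence $\tau_{\ge1}(e_i\Pi)$ is induced from $\theta^mP_i$, that is, $e_i\Omega\simeq e_{\nu(i)}\Pi$.

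The weight graded module $H_0(e_i\Omega)$ thus has a one-dimensional top. So it is generated by a cycle $w_i\in e_i\Omega e_{\nu(i)}$ which is homogeneous of some weight $h_i$. These cycles define a map
$$w\colon W=\bigoplus_ie_{\nu(i)}\Pi\longrightarrow\Omega .$$
It is a quasi-isomorphism, since it is bijective on $H_0$ and both sides lie in $\operatorname{Add}(\Pi)$. We shift the weights of the summands of $W$ so that $w$ preserves weights.

**Step 2: the left action.** Let $C$ be the cone of $w$. Let $Q$ be the weight graded dg algebra of pairs $(x,q)$, where $x\in\Pi$ and $q\in\operatorname{End}_\Pi(C)$ restricts to left multiplication by $x$ on $\Omega\subset C$. The projection $Q\to\Pi$ is surjective with acyclic kernel $\operatorname{Hom}_\Pi(W[1],C)$. Since $\Pi$ is semi-free, the projection has a weight preserving dg section over $L$.

This makes $C$ an acyclic bimodule with sub-bimodule $\Omega$. Therefore $W$ becomes a bimodule equivalent to $\Omega$. In other words, $\Omega$ is induction along a dg endomorphism $\varphi$ of $\Pi$ with $\varphi(e_i)=e_{\nu(i)}$. It changes the weight of a path from $i$ to $j$ by $h_i-h_j$.

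**Step 3: the scalars.** Comparing degrees and weights gives $\varphi(l_i)=\lambda_il_{\nu(i)}$ with $\lambda_i\in k$. The hypothesis, read in Hochschild homology, says that $\lambda_i=-1$ for all $i$. So $\psi=\sigma^{-1}\varphi$ fixes each $e_i$ and $l_i$, and hence each $dl_i$.

Let $a\colon i\to j$ be an arrow. The weights of $\psi(a)$ and $\psi(a^\dagger)$ add up to 2. Thus either one of them is zero, or they are multiples of $a$ and $a^\dagger$. Comparing coefficients of $a^\dagger a$ in $\psi(dl_i)=dl_i$ gives $\psi(a)=c_aa$ and $\psi(a^\dagger)=c_a^{-1}a^\dagger$ with $c_a\in k^\times$. As $I$ is a tree, $\psi$ is conjugation by a unit of $L$. Hence $\varphi$ and $\sigma$ induce equivalent functors. ∎

## 4 Relative 3-Calabi–Yau categories of triangulated surfaces

### 4.1 The basic triangle

Let $\mathcal A$ be the category of morphisms $Y=(Y_1\to Y_0)$ in $\operatorname{proj}(kI)$. It has finitely many indecomposables, whose endomorphism rings have residue field $k$. It has kernels, and so has global dimension at most 2. Thus $\mathcal A$ is smooth and proper.

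Consider the three embeddings of $\operatorname{proj}(kI)$ given by
$$d_1P=(P\to0),\qquad d_2P=(P\xrightarrow{=}P),\qquad d_3P=(0\to P).$$
Their right adjoints are $r_1Y=\ker Y$, $r_2Y=Y_1$ and $r_3Y=Y_0$. Moreover, $r_2\dashv d_1$ and $r_3\dashv d_2$. We use the same letters for the induced functors between $\mathcal D(kI)$ and $\mathcal D(\mathcal A)$.

Writing $(-)^\vee$ for the bimodule dual, put
$$\omega=\operatorname{cof}\Big(\bigoplus_id_ir_i\to\operatorname{id}\Big)^\vee[2].$$
It lies in a fiber sequence $\bigoplus_id_i\theta r_i\to\omega\to\mathcal A^![2]$. In particular it is connective.

The category $\mathscr G_\Delta$ of [KL25] is the relative 3-Calabi–Yau completion, that is, the tensor category of $\omega$ over $\mathcal A$. The maps $d_i\theta r_i\to\omega$ induce three dg functors from the 2-Calabi–Yau completion of $\operatorname{proj}(kI)$, which we again call $\Pi$, to $\mathscr G_\Delta$. We denote the resulting adjunctions by
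$$D_i\colon\mathcal D(\Pi)\rightleftarrows\mathcal D(\mathscr G_\Delta)\colon R_i .$$
As for any such completion, $\mathscr G_\Delta$ is smooth and $\Pi^{\amalg3}\to\mathscr G_\Delta$ is left 3-Calabi–Yau, with boundary class $\pm\eta$ on each copy [Yeu16], [BCS20, Cor. 5.22].

The following proposition and Lemma 4.4 contain the description of the boundary category in [KL25, Thm. 3.3.2]. We prove them directly.

**Proposition 4.1.**

1. *The units $\operatorname{id}\to R_iD_i$ are invertible, and $R_iD_{i+1}=0$ for $i\in\mathbb Z/3$.*
2. *The functors $R_2D_1$ and $R_3D_2$ are autoequivalences that fix each representable module.*
3. *The dg category $\mathscr G_\Delta$ is admissible. Each $R_i$ maps $\operatorname{Add}(\mathscr G_\Delta)$ to $\operatorname{Add}(\Pi)$, and each $D_i$ preserves finite modules.*

For $M\in\operatorname{mod}kI$, define an $\mathcal A$-module $E_M$ by
$$E_M(Y)=\operatorname{coker}\big(\operatorname{Hom}(Y_0,M)\to\operatorname{Hom}(Y_1,M)\big).$$
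Let $X\in\mathcal A$ have cokernel $M$, and identify objects with representable modules. The definition of morphisms in $\mathcal A$ gives an exact sequence of $\mathcal A$-modules
$$0\to X\to d_2X_0\oplus d_1X_1\to d_1X_0\to E_M\to0.\tag{4.1}$$

**Lemma 4.2.** *The canonical maps $d_j\theta\to\omega d_j$ are invertible for $j=1,2$. Moreover $\omega E_M\simeq E_{\tau^{-1}M}$, where $\tau^{-1}$ is the translation of $\operatorname{mod}kI$, which kills injectives.*

*Proof.* For a perfect bimodule $U$ and perfect modules $X,Y$ we have
$$\operatorname{Mor}(X\otimes U^\vee,Y)^*\simeq(Y\otimes U\otimes X^*)^*\simeq\operatorname{Mor}(Y\otimes U,X).$$
Hence
$$\operatorname{Mor}(\omega X,Y)^*\simeq\operatorname{cof}\Big(\operatorname{Mor}(Y,X)\to\bigoplus_i\operatorname{Mor}(r_iY,r_iX)\Big)[1],\tag{4.2}$$
and $d_i\theta r_iX\to\omega X$ corresponds to the inclusion of the $i$-th summand.

Let $X=d_jP$ with $j=1,2$. Only the summands $i=j$ and $i=j+1$ can be non-zero. Since $r_{j+1}\dashv d_j$, the complex $\operatorname{Mor}(Y,X)$ maps isomorphically to the second one. This proves the first claim.

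Now let $X=E_M$ and $Y\in\mathcal A$. We have $r_1E_M=M$ and $r_2E_M=r_3E_M=0$. The map $E_M(Y)\to\operatorname{Hom}(\ker Y,M)$ is surjective, since $\ker Y$ is a summand of $Y_1$. Its kernel is $\operatorname{Ext}^1(\operatorname{coker}Y,M)$. By (4.2) and the Auslander–Reiten formula,
$$\operatorname{Mor}(\omega E_M,Y)\simeq\operatorname{Hom}(\tau^{-1}M,\operatorname{coker}Y)[-2].$$

On the other hand, let $X\in\mathcal A$ have cokernel $N$. By (4.1), $\operatorname{Mor}(E_N,Y)$ is the complex
$$\operatorname{Hom}(X_0,\ker Y)\to\operatorname{Hom}(X_0,Y_1)\oplus\operatorname{Hom}(X_1,\ker Y)\to\mathcal A(X,Y).$$
Writing $x,y$ for the structure maps of $X,Y$, its second map is $(s,t)\mapsto(sx+t,ys)$. The first map is the inclusion of the kernel of the second. The image of the second consists of the morphisms that vanish on cokernels. So $\operatorname{Mor}(E_N,Y)\simeq\operatorname{Hom}(N,\operatorname{coker}Y)[-2]$.

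Both identifications are natural in $Y$. The perfect modules $\omega E_M$ and $E_{\tau^{-1}M}$ thus have equivalent $\mathcal A$-duals, and are equivalent. ∎

*Proof of Proposition 4.1.* By Lemma 4.2, $d_j\theta^n\simeq\omega^nd_j$ for $j=1,2$ and all $n$. Summing over $n$, we find that composition with the units $Y\to d_1Y_1$ and $Y\to d_2Y_0$ gives equivalences
$$\Pi(Y_1,P)\simeq\mathscr G_\Delta(Y,d_1P),\qquad\Pi(Y_0,P)\simeq\mathscr G_\Delta(Y,d_2P).\tag{4.3}$$
Passing to opposite categories replaces $I$ by $I^{\mathrm{op}}$ and exchanges $d_1$ with $d_3$. So we also have
$$\Pi(P,Y_0)\simeq\mathscr G_\Delta(d_3P,Y),\qquad\Pi(P,Y_1)\simeq\mathscr G_\Delta(d_2P,Y).\tag{4.4}$$

Taking $Y=d_iP'$ gives (1). It also shows that $R_2D_1$ and $R_3D_2$ are free of rank one on both sides, on the canonical maps $d_2P\to d_1P$ and $d_3P\to d_2P$ respectively. This gives (2).

For (3), let $\widetilde E_M=E_M\otimes_{\mathcal A}\mathscr G_\Delta$. Its underlying $\mathcal A$-module is $\bigoplus_{n\ge0}E_{\tau^{-n}M}$. Since $I$ is Dynkin, it is finite and concentrated in degree $0$ (compare [Wu23, Ex. 8.19]). Inducing (4.1) gives a fiber sequence
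$$\widetilde E_M[-2]\to X\to\operatorname{fib}\big(D_2X_0\oplus D_1X_1\to D_1X_0\big).\tag{4.5}$$
Together with (4.3), it shows that $H_0\mathscr G_\Delta(Y,X)$ is finite dimensional. So $\mathscr G_\Delta$ is admissible.

By (4.4), $R_2X$ and $R_3X$ lie in $\operatorname{Add}(\Pi)$. Applying $R_1$ to (4.5) exhibits $R_1X$ as an iterated extension of $R_1\widetilde E_M[-2]$, $X_0[-1]$ and $X_1$. These are perfect with $\operatorname{pd}\le0$, the first one by (2.2). As $R_1X$ is connective, it lies in $\operatorname{Add}(\Pi)$ by Lemma 2.2.

Dually, each $\mathscr G_\Delta(X,d_i-)$ lies in $\operatorname{Add}(\Pi^{\mathrm{op}})$. Hence $D_i$ preserves finite modules. ∎

**Convention 4.3.** Identifying the three boundary categories with one another involves a choice, already of signs for $I=A_1$. We use the identification of [Chr25a, §4.3], for which
$$R_2D_1\simeq\operatorname{id}\simeq R_3D_2 .$$
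By Proposition 4.1(2), it is obtained from any sign convention by replacing $D_2$ with $D_2R_2D_1$, and then $D_3$ with $D_3R_3D_2$. The counits become natural transformations $D_3\to D_2\to D_1$. On a representable module $P$ they are the canonical maps.

**Lemma 4.4.** *There is an equivalence $R_1D_3\simeq\Omega$.*

*Proof.* Since $R_3D_1=0$, the composite $D_3\to D_2\to D_1$ has an essentially unique null-homotopy. Let $E$ be the cofiber of the resulting map $\operatorname{cof}(D_3\to D_2)\to D_1$. Applying $R_1$ gives a fiber sequence of bimodules
$$R_1D_3[1]\to\Pi\to R_1E .$$
The first term lies in degrees $\ge1$. The last lies in degree $0$, because $E(P)\simeq\widetilde E_P$ by (4.1) for $X=d_3P$. So this is the truncation sequence of $\Pi$. ∎

As in [Chr25a], put $(\widetilde D_1,\widetilde D_2,\widetilde D_3)=(D_1,D_2\sigma,D_3)$.

**Corollary 4.5.** *We have $\Omega\simeq\sigma$ and $\sigma_*\eta=-\eta$. In particular, $\sigma$ induces $[-1]\simeq[1]$ on $\mathcal C_I$. The functor $(\widetilde D_1,\widetilde D_2,\widetilde D_3)$ is left 3-Calabi–Yau with boundary class $(\eta,\eta,\eta)$.*

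*Proof.* Let $(\eta_1,\eta_2,\eta_3)$ be the boundary class of $(D_1,D_2,D_3)$. After a global change of sign, $\eta_1=\eta$. Each $R_j$ preserves perfect modules, so it acts on negative cyclic homology. Applying $R_2$, $R_3$ and $R_1$ to $\sum_i(D_i)_*\eta_i=0$ gives
$$\eta_1+\eta_2=0,\qquad\eta_2+\eta_3=0,\qquad\eta_1+\Omega_*\eta_3=0 .$$
Thus the boundary class is $(\eta,-\eta,\eta)$, and $\Omega_*\eta=-\eta$. Now apply Proposition 3.2 and use $\sigma^2=\operatorname{id}$. ∎

The observation that a relative class forces such a sign is from [Chr25a, §4.3], where it is used after $\sigma$ has been identified.

### 4.2 Induction along a ribbon graph

Let $\mathbf S$ be a compact oriented surface with finitely many marked points, all on the boundary and at least one on each boundary component. Fix an ideal triangulation with dual trivalent graph $\mathbf G$. The external edges of $\mathbf G$ correspond to the boundary intervals. For a halfedge $h$, let $h^+$ and $h^-$ be its counterclockwise successor and predecessor at its vertex.

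A *sheaf* $\mathcal F$ on $\mathbf G$ consists of $k$-linear stable $\infty$-categories at the vertices and edges, together with an exact $k$-linear functor $R_h\colon\mathcal F(v)\to\mathcal F(e)$ for each halfedge $h$ of $e$ at $v$. No two of these functors are composable, so there are no coherence conditions. For global sections $Z',Z\in\lim\mathcal F$ we have
$$\operatorname{Mor}(Z',Z)\simeq\operatorname{fib}\Big(\bigoplus_v\operatorname{Mor}(Z'_v,Z_v)\xrightarrow{\ \delta\ }\bigoplus_{e\text{ internal}}\operatorname{Mor}(Z'_e,Z_e)\Big),\tag{4.6}$$
where $\delta$ is the difference of the two restrictions.

In this subsection, assume that each $R_h$ has a fully faithful left adjoint $D_h$ with $R_{h^-}D_h=0$. The following description of induction by trajectories is due to Christ for perverse schobers [Chr25b]. It needs only these assumptions.

**Construction 4.6.** Let $X\in\mathcal F(v)$, and let $h_0$ be a halfedge at $v$. As long as $h_{n-1}$ lies on an internal edge, let $g_n$ be the other half of that edge and put $h_n=g_n^+$. This trajectory runs through the triangles around one marked point. That point lies on the boundary, so the trajectory stops at an external halfedge $h_m$. Put
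$$N_0=R_{h_0}X,\qquad N_n=R_{h_n}D_{g_n}N_{n-1}.$$

Place $X$ at $v$. For each of the three choices of $h_0$, place $D_{g_n}N_{n-1}$ at the vertex of $g_n$ for $1\le n\le m$, and place $N_n$ at the edge of $h_n$ for $0\le n\le m$. At each vertex and edge, take the direct sum of the objects placed there.

The object $D_{g_n}N_{n-1}$ restricts to $N_{n-1}$ along $g_n$, to $N_n$ along $h_n$, and to zero along the third halfedge. These direct sums therefore form a global section $\operatorname{ind}_vX$.

**Lemma 4.7.** *The inclusion $X\to(\operatorname{ind}_vX)_v$ exhibits $\operatorname{ind}_v$ as left adjoint to the evaluation $\operatorname{ev}_v$. Every global section is the cofiber of a morphism between finite sums of induced sections.*

*Proof.* Take $Z'=\operatorname{ind}_vX$ in (4.6), and restrict $\delta$ to the summands other than $\operatorname{Mor}(X,Z_v)$. The summand belonging to $D_{g_n}N_{n-1}$ maps to that of $N_{n-1}$ by the adjunction equivalence, up to sign. Its only other component goes to the summand of $N_n$, if $n<m$. So this restriction of $\delta$ is a finite triangular matrix with invertible diagonal. Hence $\operatorname{Mor}(\operatorname{ind}_vX,Z)\simeq\operatorname{Mor}(X,Z_v)$.

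Evaluation at an edge now has a left adjoint of the form $\operatorname{ind}_e=\operatorname{ind}_vD_h$. By the Yoneda lemma, (4.6) exhibits any $Z'$ as the cofiber of a morphism $\bigoplus_e\operatorname{ind}_eZ'_e\to\bigoplus_v\operatorname{ind}_vZ'_v$. ∎

### 4.3 The category of a triangulated marked surface

**Definition 4.8** ([Chr25a, §4.4]). Number the halfedges at each vertex counterclockwise by $1,2,3$, and choose one half of each internal edge. For a halfedge $h$ with number $i$, put $D_h=\widetilde D_i\sigma$ if $h$ is chosen, and $D_h=\widetilde D_i$ otherwise.

The dg category $\mathscr G_{\mathbf G}$ is the homotopy colimit of the diagram with $\mathscr G_\Delta$ at the vertices, $\Pi$ at the edges, and the dg functors underlying the $D_h$. The external edges give the *boundary functor* $f\colon B=\coprod_{e\text{ external}}\Pi\to\mathscr G_{\mathbf G}$.

Let $\mathcal F_{\mathbf G}$ be the sheaf formed by the right adjoints $R_h$ of the $D_h$. A colimit of presentable $\infty$-categories is the limit of the right adjoint diagram, so $\mathcal D(\mathscr G_{\mathbf G})\simeq\lim\mathcal F_{\mathbf G}$. The objects $\operatorname{ind}_vX$ with $X\in\mathscr G_\Delta$ generate $\operatorname{Add}(\mathscr G_{\mathbf G})$. In particular, a module is finite if and only if all its stalks are.

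**Proposition 4.9.** *The dg category $\mathscr G_{\mathbf G}$ is admissible, and $f$ is left 3-Calabi–Yau. The functors $\operatorname{ind}_v$ and $\operatorname{ev}_v$ preserve perfect modules and finite modules. Induction $F$ and restriction $R$ along $f$ satisfy the following conditions, with $A=\mathscr G_{\mathbf G}$.*

- **(a)** *$R$ maps $\operatorname{Add}(A)$ to $\operatorname{Add}(B)$.*
- **(b)** *$F$ preserves finite modules.*
- **(c)** *The functor $T=\operatorname{cof}(\operatorname{id}\to RF)$ satisfies $\operatorname{Add}(TB)=\operatorname{Add}(B)$.*

*Proof.* The category $\mathscr G_{\mathbf G}$ is the homotopy pushout of $\coprod_v\mathscr G_\Delta$ along one fold map $\Pi\amalg\Pi\to\Pi$ for each internal edge. By Corollary 4.5, the two halves of such an edge carry the classes $\eta$ and $-\eta$. The fold map is left 3-Calabi–Yau for the class $(-\eta,\eta)$, as it is the identity cospan. By the gluing theorem of Section 2.3, $\mathscr G_{\mathbf G}$ is smooth and $f$ is left 3-Calabi–Yau.

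By Proposition 4.1, Lemma 4.7 applies to $\mathcal F_{\mathbf G}$. Each stalk of $\operatorname{ind}_vX$ is a finite sum of objects obtained from $X$ by applying functors $D_h$ and $R_h$. These functors preserve finite modules and the subcategories $\operatorname{Add}(-)$. This proves (a), (b) and the claim on $\operatorname{ind}_v$ and $\operatorname{ev}_v$. It also shows that
$$\operatorname{Mor}(\operatorname{ind}_uY,\operatorname{ind}_vX)\simeq\operatorname{Mor}(Y,(\operatorname{ind}_vX)_u)$$
is connective with finite dimensional $H_0$ for $X,Y\in\mathscr G_\Delta$. So $\mathscr G_{\mathbf G}$ is admissible.

For (c), let $e$ be an external edge with halfedge $g$ at $v$. On the factor at $e$ we have $FN=\operatorname{ind}_vD_gN$. The three trajectories contribute to $RFN$ as follows. The one starting at $g$ contributes $N$ at $e$, and the unit is the inclusion of this summand. The one starting at $g^-$ contributes zero. The one starting at $g^+$ ends at the next external edge $e'$ along the boundary. It contributes $N$ or $\sigma N$ there, because each $R_{h^+}D_h$ is a power of $\sigma$. Since $e\mapsto e'$ is a permutation, (c) follows. ∎

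## 5 From the cosingularity category to the topological Fukaya category

### 5.1 Recollections on topological Fukaya categories

**Definition 5.1.** Let $\mathcal E$ be the following sheaf on $\mathbf G$. Its value is $\operatorname{Fun}(\Delta^1,\mathcal C_I)$ at each vertex and $\mathcal C_I$ at each edge. Along the halfedges numbered $1,2,3$, a morphism $u\colon X\to Y$ restricts to
$$\operatorname{fib}(u),\qquad X[1],\qquad Y,$$
with one further shift $[1]$ along each chosen halfedge. The topological Fukaya category is $\operatorname{Fuk}(\mathbf S,\mathcal C_I)=\lim\mathcal E$.

A global section assigns a distinguished triangle to each triangle of the triangulation, and reversing the direction of a side acts by the shift. These are the surface Postnikov systems of Dyckerhoff–Kapranov. By [DK18], their category is independent of the triangulation and the other choices, and so are its boundary restrictions up to shifts.

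In the language of [Chr25a, §5.1], $\mathcal E$ is the non-singular perverse schober with generic stalk $\mathcal C_I$ and trivial monodromy. Indeed, the transport around a corner and the gluing across a side each contribute $[\pm1]$, and a closed curve meets equally many of both.

### 5.2 The equivalence

**Theorem 5.2.** *There is a $k$-linear equivalence $\operatorname{CoSing}(\mathscr G_{\mathbf G})\simeq\operatorname{Fuk}(\mathbf S,\mathcal C_I)$ which commutes with restriction to the boundary.*

The functors $D_h$ and $R_h$ preserve perfect and finite modules. So they descend to adjunctions between the cosingularity categories. As in [Chr25a], we obtain a quotient sheaf $\overline{\mathcal F}$, with values $\operatorname{CoSing}(\mathscr G_\Delta)$ and $\mathcal C_I$.

**Lemma 5.3.** *The sheaves $\overline{\mathcal F}$ and $\mathcal E$ are equivalent.*

*Proof.* The transformation $D_3\to D_2$ has a mate $R_2\to R_3$. This defines a functor
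$$q\colon\operatorname{CoSing}(\mathscr G_\Delta)\to\operatorname{Fun}(\Delta^1,\mathcal C_I),\qquad X\mapsto(R_2X\to R_3X).$$
By Proposition 4.1(1) and Convention 4.3,
$$qD_1N\simeq(N\to0),\qquad qD_2N\simeq(N\xrightarrow{=}N),\qquad qD_3N\simeq(0\to N).$$
For $i=2,3$, the map $\operatorname{Mor}(D_iN,X)\to\operatorname{Mor}(qD_iN,qX)\simeq\operatorname{Mor}(N,R_iX)$ is the adjunction equivalence.

By (4.5), the images of $D_1$ and $D_2$ generate $\operatorname{CoSing}(\mathscr G_\Delta)$ as a thick subcategory, and $D_1P$ becomes the cofiber of $D_3P\to D_2P$. So the images of $D_2$ and $D_3$ generate as well, and $q$ is fully faithful. It is essentially surjective, since $(N\to N')$ is an extension of $qD_1N$ by $qD_3N'$.

Under $q$, the functors $R_2$ and $R_3$ become source and target. The right adjoint $R_1$ of $D_1$ becomes the fiber. Each factor $\sigma$ in $D_h$ contributes $\sigma^{-1}\simeq[1]$ to $R_h$, by Corollary 4.5. This is Definition 5.1. ∎

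*Proof of Theorem 5.2.* By Proposition 4.9, the evaluations induce a functor
$$\Phi\colon\operatorname{CoSing}(\mathscr G_{\mathbf G})\to\lim\overline{\mathcal F},$$
and the adjunctions $\operatorname{ind}_v\dashv\operatorname{ev}_v$ descend to the cosingularity categories. Lemma 4.7 also applies to $\overline{\mathcal F}$. Construction 4.6 commutes with the quotient functors, so $\Phi\operatorname{ind}_vX\simeq\operatorname{ind}_vX$ compatibly with the units.

Hence $\Phi$ is an equivalence on $\operatorname{Mor}(\operatorname{ind}_vX,Z)$, both sides being $\operatorname{Mor}(X,Z_v)$. The induced objects generate the source as a thick subcategory, so $\Phi$ is fully faithful. It is essentially surjective by the second part of Lemma 4.7. Lemma 5.3 finishes the proof. ∎

## 6 From the Higgs category to the cosingularity category

### 6.1 Recollections on Wu's construction

Let $f\colon B\to A$ be a left 3-Calabi–Yau functor between admissible dg categories. We keep the notation $F$, $R$, $\Theta$ and $T$. Let $\mathcal D^{\mathrm{fin}}_B(A)$ consist of the finite modules killed by $R$, and put $\mathcal C^{\mathrm{rel}}=\mathcal D^{\mathrm{perf}}(A)/\mathcal D^{\mathrm{fin}}_B(A)$.

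**Definition 6.1** ([Wu23]). The *relative fundamental domain* $\mathcal F^{\mathrm{rel}}\subset\mathcal D^{\mathrm{perf}}(A)$ consists of the cofibers $X$ of morphisms in $\operatorname{Add}(A)$ such that
$$\operatorname{Ext}^{>0}(FB,X)=0=\operatorname{Ext}^{>0}(X,FB).$$
The *Higgs category* $\mathcal H_A$ is the full subcategory of $\mathcal C^{\mathrm{rel}}$ on the image of $\mathcal F^{\mathrm{rel}}$. Its *exact sequences* are the fiber sequences of $\mathcal C^{\mathrm{rel}}$ with all terms in $\mathcal H_A$.

Wu shows that this exact structure is Frobenius and that $\operatorname{Add}(A)$ is cluster tilting. The latter means that $\operatorname{Add}(A)$ has no exact self-extensions, and that every object has an exact two-term resolution and coresolution by objects of $\operatorname{Add}(A)$. The next theorem does not use these results.

### 6.2 The equivalence

**Theorem 6.2.** *Suppose that $f$ satisfies conditions (a), (b) and (c) of Proposition 4.9. Then $\mathcal F^{\mathrm{rel}}=\mathcal Z(A)$, and the quotient functor restricts to an equivalence of $\infty$-categories*
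$$\mathcal H_A\xrightarrow{\ \simeq\ }\operatorname{CoSing}(A).$$
*It identifies the exact sequences with the fiber sequences whose image under $R$ splits in $\operatorname{CoSing}(B)$.*

*Proof.* By (a), the functors $R$ and $\Theta$ preserve perfect modules. By (2.1), a perfect $A$-module $X$ has depth $\ge d$ if and only if $\operatorname{pd}\Theta X\le3-d$. This holds for some $d$, so Lemma 2.4(2) applies to $A$. Similarly, (2.2) and Lemma 2.2 give $\mathcal Z(B)=\operatorname{Add}(B)$.

**Step 1.** *A connective perfect module $X$ lies in $\mathcal Z(A)$ if and only if $\operatorname{pd}X\le1$ and $RX\in\operatorname{Add}(B)$.*

Let $X\in\mathcal Z(A)$ and $N\in\operatorname{mod}B$. The module $FN$ is connective, and it is finite by (b). Hence
$$\operatorname{Ext}^i(N,RX)=\operatorname{Ext}^i(FN,X)=0\qquad\text{for }i\le1.$$
So $RX\in\mathcal Z(B)=\operatorname{Add}(B)$.

For both implications we may therefore assume $RX\in\operatorname{Add}(B)$. Then $FRX\in\operatorname{Add}(A)$. The fiber sequence $FRX\to X\to\Theta X$ shows that $\operatorname{pd}X\le1$ if and only if $\operatorname{pd}\Theta X\le1$. The latter means that $X$ has depth $\ge2$.

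**Step 2.** *For perfect $X$ and $Y$ there are isomorphisms $\operatorname{Ext}^i(X,FY)\cong\operatorname{Ext}^i(RX,TY)$.*

Fix $i$. The modules $X$ and $RX$ are perfect, and $F$ and $T$ preserve connective modules. So neither side changes if we replace $Y$ by $\tau_{\le n}Y$ with $n\gg0$. Then $FY$ and $TY$ are finite by (b), so neither side changes if we also replace $X$ by $\tau_{\le m}X$ with $m\gg0$. Thus we may assume that $X$ is finite.

The composite $F\to FRF\to F$ is the identity, which gives $\Theta F\simeq FT[1]$. By (2.1) and (2.2),
$$\operatorname{Ext}^i(X,FY)^*\cong\operatorname{Ext}^{3-i}(FTY[1],X)\cong\operatorname{Ext}^{2-i}(TY,RX)\cong\operatorname{Ext}^i(RX,TY)^*.$$

**Step 3: the equivalence.** Let $X$ be connective and perfect. Then $\operatorname{Ext}^{>0}(FB,X)=0$ automatically. By Step 2, condition (c) and Lemma 2.2,
$$\operatorname{Ext}^{>0}(X,FB)=0\iff\operatorname{Ext}^{>0}(RX,B)=0\iff RX\in\operatorname{Add}(B).$$
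With Step 1 and Lemma 2.2, this gives $\mathcal F^{\mathrm{rel}}=\mathcal Z(A)$.

Restriction commutes with truncation, so $\mathcal D^{\mathrm{fin}}_B(A)$ is closed under truncations. By Lemma 2.4(1), $\mathcal Z(A)\to\mathcal H_A$ is an equivalence. By Lemma 2.4(2), so is the composite $\mathcal Z(A)\to\mathcal H_A\to\operatorname{CoSing}(A)$. Hence $\mathcal H_A\to\operatorname{CoSing}(A)$ is an equivalence.

**Step 4: the exact structures.** The functor $R$ descends to $\mathcal C^{\mathrm{rel}}\to\mathcal D^{\mathrm{perf}}(B)$. It sends an exact sequence to a fiber sequence with terms in $\operatorname{Add}(B)$, and such a sequence splits.

Conversely, consider a fiber sequence in $\operatorname{CoSing}(A)$ whose image under $R$ splits. Lift its second map to a morphism $p$ in $\mathcal Z(A)$. By Lemma 2.4(1) for $B$, the map $Rp$ is a split epimorphism in $\operatorname{Add}(B)$. Let $K$ be the fiber of $p$ in $\mathcal D^{\mathrm{perf}}(A)$. It has depth $\ge2$, and $RK$ is connective. Therefore $\tau_{\ge0}K\in\mathcal Z(A)$ and $\tau_{<0}K\in\mathcal D^{\mathrm{fin}}_B(A)$. So the fiber of $p$ in $\mathcal C^{\mathrm{rel}}$ is $\tau_{\ge0}K$ and lies in $\mathcal H_A$. The given sequence is thus the image of an exact sequence. ∎

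**Corollary 6.3.** *The functor $\mathcal H_{\mathscr G_{\mathbf G}}\to\operatorname{CoSing}(\mathscr G_{\mathbf G})$ is an equivalence of exact $\infty$-categories. The image of $\operatorname{Add}(\mathscr G_{\mathbf G})$ in $\operatorname{CoSing}(\mathscr G_{\mathbf G})\simeq\operatorname{Fuk}(\mathbf S,\mathcal C_I)$ is cluster tilting.*

*Proof.* Proposition 4.9 verifies the hypotheses of Theorem 6.2. Transport Wu's cluster tilting subcategory along the equivalence. ∎

This completes the proof of Theorem 1.1.

**Corollary 6.4.** *Up to equivalence, $\mathcal D^{\mathrm{perf}}(\mathscr G_{\mathbf G})$ does not depend on the triangulation or on the choices in Definition 4.8.*

*Proof.* Let $A$ and $A'$ arise from two sets of choices. Theorem 1.1 gives exact equivalences $\mathcal Z(A')\simeq\operatorname{Fuk}(\mathbf S,\mathcal C_I)\simeq\mathcal Z(A)$. They send $A'$ to an object $U$ such that $\operatorname{Add}(U)$ is cluster tilting. By Lemma 2.4(1), $\tau_{\ge0}\operatorname{Mor}_{\mathcal D(A)}(U,U)\simeq A'$ as dg algebras.

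We have $\operatorname{Ext}^{\ge2}(U,U)=0$, since $\operatorname{pd}U\le1$. A self-extension of $U$ in $\mathcal D(A)$ lies in $\mathcal Z(A)$, so it is exact and splits. Hence $\operatorname{Mor}_{\mathcal D(A)}(U,U)\simeq A'$.

Choose an exact sequence $A\to U_0\xrightarrow{p}U_1$ with $U_0,U_1\in\operatorname{Add}(U)$. By Step 4 above, $A\simeq\tau_{\ge0}\operatorname{fib}(p)$. Every morphism $A\to U_1$ lifts along $p$, because $A$ has no exact self-extensions. So $H_0(p)$ is surjective and $A\simeq\operatorname{fib}(p)$. Thus $U$ generates $\mathcal D^{\mathrm{perf}}(A)$, and $\mathcal D^{\mathrm{perf}}(A')\simeq\mathcal D^{\mathrm{perf}}(A)$. ∎
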